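\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the Laplacian bound on the matching number\\ via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with at least one edge, with Laplacian eigenvalues $0=\mu_1\le\mu_2\le\cdots\le\mu_n$ and matching number $\alpha'$. Gu and Liu proved that
$$\alpha'\ge\min\left\{\Big\lceil\frac{\mu_2}{\mu_n}(n-1)\Big\rceil,\ \Big\lceil\frac{n-1}{2}\Big\rceil\right\}.$$
We give a short proof. We label the components left by a vertex cut with roots of unity, and compare the resulting vector with its absolute value. This one comparison replaces the separation inequality of Haemers, the estimates derived from it, and the case analysis on the sizes of the components. It also yields the theorem of Gu and Liu on factor-critical graphs and a toughness bound of Gu and Haemers. Finally, we show that the use of the Berge--Tutte formula can be avoided as well.
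\end{abstract}

\section{Introduction}
In this paper, $G$ is a simple undirected graph with $n$ vertices and at least one edge. A {\bf matching} is a set of edges no two of which share a vertex, and it is {\bf perfect} if it covers all vertices. The {\bf matching number} $\alpha'(G)$ is the largest number of edges in a matching of $G$. It is given by the classical {\bf Berge--Tutte formula}, in which $o(G-S)$ counts the components of $G-S$ of odd order.

\begin{theorem}[Berge~\cite{Berge58}, Tutte~\cite{Tutte47}]\label{bt}
$\displaystyle 2\alpha'(G)=\min_{S\subseteq V(G)}\big\{n+|S|-o(G-S)\big\}.$
\end{theorem}

The {\bf Laplacian matrix} of $G$ is $L=D-A$, with $A$ the adjacency matrix and $D$ the diagonal degree matrix. We write its eigenvalues as $0=\mu_1\le\mu_2\le\cdots\le\mu_n$; note that $\mu_n>0$. Brouwer and Haemers~\cite{BrHa05} showed that a graph of even order with $2\mu_2\ge\mu_n$ has a perfect matching. Gu and Liu extended this to every value of the ratio $\mu_2/\mu_n$. Our purpose is to give a simpler proof of their theorem.

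\begin{theorem}[Gu and Liu~\cite{GuLi22}]\label{main}
If $0<r\le 1/2$ and $\mu_2\ge r\mu_n$, then $\alpha'(G)\ge r(n-1)$.
\end{theorem}

Our proof gives the slightly stronger conclusion
\begin{equation}\label{strong}
\alpha'(G)\ge\min\left\{rn,\ \frac{n-1}{2}\right\},
\end{equation}
which Gu and Liu obtained later~\cite{GuLi22b} by an additional argument. Equality holds in (\ref{strong}) for $K_{s,n-s}$ with $1\le s<n/2$ and $r=s/n$, as this graph has $\alpha'=\mu_2=s$ and $\mu_n=n$.

The next form of the bound is trivial if $\mu_2=0$. Otherwise it is Theorem~\ref{main} for $r=\min\{\mu_2/\mu_n,1/2\}$, rounded up.

\begin{corollary}[Gu and Liu~\cite{GuLi22}]
$\displaystyle \alpha'(G)\ge\min\left\{\Big\lceil\frac{\mu_2}{\mu_n}(n-1)\Big\rceil,\ \Big\lceil\frac{n-1}{2}\Big\rceil\right\}.$
\end{corollary}

A graph is {\bf factor-critical} if deleting any one vertex leaves a graph with a perfect matching. The companion result for odd orders follows by the same method.

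\begin{theorem}[Gu and Liu~\cite{GuLi22}]\label{crit}
A graph $G$ of odd order with $2\mu_2\ge\mu_n$ is factor-critical.
\end{theorem}

In view of Theorem~\ref{bt}, the difficulty in these results is to bound the number of components of $G-S$. The proofs in \cite{GuLi22,GuLi22b} start from the separation inequality of Haemers~\cite{Haem95}, which comes from eigenvalue interlacing, and derive two further estimates from it. Since these concern only two vertex sets, the components must then be gathered into two large enough groups. This requires cases according to the parity of their number and to their sizes. With the same grouping and a spectral bound on independent sets, Gu and Haemers~\cite{GuHa22} proved that
\begin{equation}\label{tough}
(\mu_n-\mu_2)|S|\ge\mu_2\,c\qquad\text{whenever $G-S$ has $c\ge2$ components,}
\end{equation}
which is a lower bound on the toughness of $G$. Greaves and Zhu~\cite{GrZh26} recently replaced $\mu_n-\mu_2$ in (\ref{tough}) by $\mu_n-\delta$, where $\delta$ is the minimum degree. Their proof, and its shorter version by Li and Ku~\cite{LiKu26}, use a quotient matrix, a Schur complement, a determinant formula, and a separate analysis of one exceptional component.

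We need none of these results. We treat all components at once, whatever their number and sizes, by giving each its own root of unity. The only fact about eigenvalues that enters is Rayleigh's principle.

\par\medskip
Section~\ref{proofs} contains this argument, stated as a lemma, and the complete proofs of Theorems~\ref{main} and~\ref{crit}. Section~\ref{direct} is a supplement, in which Theorem~\ref{main} is deduced from the same lemma without Theorem~\ref{bt}.

\section{Proofs of a vertex cut lemma and the main theorems}\label{proofs}

For $x\in\mathbb{C}^{V(G)}$, let
$$Q(x)=x^*Lx=\sum_{uv\in E(G)}|x_u-x_v|^2\qquad\text{and}\qquad\sigma(x)=\sum_{v\in V(G)}x_v.$$
Subtracting $\sigma(x)/n$ from every entry of $x$ does not change $Q(x)$. It produces a vector that is orthogonal to the all-ones vector and has squared norm $\|x\|^2-|\sigma(x)|^2/n$. Thus Rayleigh's principle reads
\begin{equation}\label{ray}
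\mu_2\big(n\|x\|^2-|\sigma(x)|^2\big)\ \le\ nQ(x)\ \le\ \mu_n\big(n\|x\|^2-|\sigma(x)|^2\big).
\end{equation}

\begin{lemma}\label{cut}
Let $S\subset V(G)$, and let $V(G)\setminus S$ be partitioned into $c\ge2$ sets $V_1,\ldots,V_c$, each of size at least $t\ge1$, with no edge between two different sets. Then
$$\mu_n|S|\ge\mu_2\big(|S|+ct\big).$$
\end{lemma}

\begin{proof}
Put $m=n-|S|$ and $\omega=e^{2\pi i/c}$. Let $x$ be $\omega^j$ on $V_j$ and $0$ on $S$, and let $y_v=|x_v|$ for all $v$. Then $Q(x)=Q(y)$, since both count the edges with exactly one end in $S$. Also $\|x\|^2=\|y\|^2=\sigma(y)=m$. As $\sum_{j=1}^c\omega^j=0$, we have
$$|\sigma(x)|=\Big|\sum_{j=1}^c\big(|V_j|-t\big)\omega^j\Big|\le m-ct,$$
and so $|\sigma(x)|^2\le m(m-ct)$. Now (\ref{ray}) gives
$$\mu_2\,m(n-m+ct)\ \le\ nQ(x)\ =\ nQ(y)\ \le\ \mu_n\,m(n-m).$$
Dividing by $m$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
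Let $S$ attain the minimum in Theorem~\ref{bt}, let $s=|S|$, and let $c$ be the number of components of $G-S$. Then $\alpha'(G)\ge(n+s-c)/2$. If $c\le1$, this is at least $(n-1)/2$. If $c\ge2$, then Lemma~\ref{cut} with $t=1$ gives $s\ge r(s+c)$. Since $n-s-c\ge0$ and $r\le1/2$, it follows that
$$\alpha'(G)\ \ge\ s+\frac{n-s-c}{2}\ \ge\ r(s+c)+r(n-s-c)\ =\ rn.$$
This proves (\ref{strong}), and hence $\alpha'(G)\ge r(n-1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{crit}]
Suppose that $G-v$ has no perfect matching. Its order is even, so each of its matchings misses at least two vertices. By Theorem~\ref{bt} (which also holds for edgeless graphs), some $T\subseteq V(G-v)$ satisfies $o(G-v-T)\ge|T|+2$. For $S=T\cup\{v\}$, the graph $G-S$ therefore has $c>|S|\ge1$ components. But Lemma~\ref{cut} with $t=1$ gives $2|S|\ge|S|+c$, a contradiction.
\end{proof}

The case $t=1$ of Lemma~\ref{cut} is the inequality (\ref{tough}) of Gu and Haemers, and the case $c=2$ is one of the two estimates in \cite[Lemma~2.2]{GuLi22}. Our contribution is the proof, whose ingredients have precedents of their own. Vectors that vanish on a cut and are constant on components occur in the usual proof of Fiedler's bound~\cite{Fied73} on vertex connectivity. The upper estimate for $Q(y)$ is the standard bound on an edge cut; see Mohar and Poljak~\cite{MoPo90}. Roots of unity have been assigned to color classes in spectral bounds on the chromatic number, for instance by Wocjan and Elphick~\cite{WoEl13}.

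\section{Matchings without the Berge--Tutte formula}\label{direct}

Lemma~\ref{cut} does not ask the sets $V_j$ to be connected or of odd order. For this reason a suitable cut can be found greedily, and Theorem~\ref{main} then depends on nothing but (\ref{ray}). We grow alternating trees as in Edmonds~\cite{Edmo65}, but never contract a blossom. Growing such trees from two sides is a known way to find augmenting paths in expanders; see, for example, \cite{ENO21}.

\begin{proof}[\bf Proof of Theorem~\ref{main} without Theorem~\ref{bt}]
Let $M$ be a maximum matching, and let $d=n-2|M|$ be the number of vertices it misses. We may assume that $d\ge2$. Split these vertices into two sets $X$ and $Y$ whose sizes differ by at most one, put $S=\emptyset$, and repeat the following step.
\begin{quote}
Name the two sets so that $|X|\le|Y|$. If some $u\in X$ has a neighbor $v\notin S\cup X\cup Y$, take the edge $vw\in M$, and add $v$ to $S$ and $w$ to $X$. Otherwise stop.
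\end{quote}
The vertices outside $S\cup X\cup Y$ are always matched among themselves by $M$, so the step is well defined. When we stop, $s=|S|$ satisfies
$$s\le|M|,\qquad |X|+|Y|=s+d,\qquad 1\le|X|\le|Y|\le|X|+1.$$

The edges $uv$ and $vw$ used in the steps form $d$ vertex-disjoint trees, rooted at the vertices missed by $M$. Each vertex of $X$ is reached from a root in $X$ by a tree path of even length, whose edges are alternately outside and inside $M$. The same holds for $Y$. An edge between $X$ and $Y$ would join two such paths, lying in different trees, into an alternating path between two roots. Switching along this path would enlarge $M$, so there is no such edge.

By the stopping rule, there is thus no edge between $X$ and the set $V(G)\setminus(S\cup X)$, which contains $Y$. Lemma~\ref{cut} with $c=2$ and $t=|X|$ gives
$$s\ge r\big(s+2|X|\big)\ge r(2s+d-1).$$
Adding $|M|-s\ge2r(|M|-s)$, we obtain $|M|\ge r(2|M|+d-1)=r(n-1)$.
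\end{proof}

\end{document}
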